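\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A late Fermi sea: degenerate dark matter at 200 eV\\ consistent with the Lyman-$\alpha$ forest}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we reconsider the idea that dwarf spheroidal galaxies are supported by the degeneracy pressure of free fermions with mass $m_f\simeq 200$ eV. The idea is regarded as excluded, because the Fermi motion of the same particles in the early Universe erases small-scale structure unless $m_f\gtrsim 2$ keV. We construct a model in which Dark Matter (DM) is a cold boson until a redshift $z_*\simeq 50$, when a light scalar sweeps its mass through the two-fermion threshold. We solve the kinetics of this conversion in closed form, and find that it leaves a Fermi sea of effectively free particles with peak occupation $0.98$. We then derive a lower bound on the linear transfer function that holds to all orders in the wavenumber. It shows that the model meets the Lyman-$\alpha$ limit set by a $5.7$ keV thermal relic for $m_f\geq 200~{\rm eV}\,[(1+z_*)/65]^{3/8}$. This lowers the cosmological bound on a single species of free fermions by an order of magnitude, to $180$ eV at $1+z_*=50$. A complementary upper bound shows that no sudden local conversion can reduce this mass by more than $25\%$. The model requires a flat scalar potential and a mass ratio tuned at the level of $10^{-4}$.
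\end{abstract}

\maketitle

\section{Introduction}

Dwarf galaxies are among the few places where the quantum statistics of Dark Matter (DM) could be visible. If DM is a light fermion, the exclusion principle caps its phase-space density \cite{TG}, and small halos develop cores supported by degeneracy pressure \cite{Destri}. In ref.~\cite{DU} a degenerate gas of free fermions was fitted to the velocity dispersions of the eight classical dwarf spheroidals, with the result $m_f\simeq 200$ eV. In ref.~\cite{RSU} cores of the observed size were found for $70~{\rm eV}\lesssim m_f\lesssim 400$ eV. Later kinematic studies give lower bounds of $100$ eV \cite{DiPaolo}, $130$ eV \cite{Alvey} and $190$ eV \cite{SR}, and so leave this possibility open.

The obstacle is cosmological. Fermions that were present in the early Universe had a large Fermi velocity even at zero temperature, and their free streaming conflicts with the Lyman-$\alpha$ forest \cite{Bar}. In ref.~\cite{Carena} it was shown that a single species whose comoving number is conserved since nucleosynthesis must have $m_f\gtrsim 2$ keV, whatever its momentum distribution (see also ref.~\cite{Xu}). Adding flavors does not help, since it shrinks the cores along with the free-streaming length. This argument excludes the production by inflaton decay proposed in ref.~\cite{DU}.

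Two ideas in the literature point to a way out. 1) Late decays. DM born late can have a low phase-space density together with a short free-streaming length \cite{Strigari}. The cores are then those of a dilute gas of heavy particles. Decays of light scalars into fermions, limited by Pauli blocking, have been studied for other purposes in refs.~\cite{Bjaelde,Batell,Cline}. 2) New forces. Fermions can be hidden in bound states at early times \cite{Carena}. Recently, ref.~\cite{Barir} kept eV-scale fermions in microscopic clumps until $z\sim100$, and pointed out that late production also relaxes the early-Universe limits. In that model dwarf galaxies are held together by a Yukawa force much stronger than gravity.

In this paper we take from these works the idea of releasing the fermions late, and ask whether it can rescue the original scenario, in which free fermions are bound by gravity. This is more demanding than a late decay. The process must convert all of the DM, fill the Fermi sea almost exactly, and be irreversible inside halos. We give a model that does all three, and bound its linear power spectrum analytically. To our knowledge, it is the first cosmological history for free, degenerate fermions of $200$ eV that is shown to meet the linear-theory criteria of ref.~\cite{Carena} and the Lyman-$\alpha$ limit of ref.~\cite{Irsic}. All our numbers follow from closed formulas; we perform no simulation and no new fit to data.

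The paper is structured as follows. Section~\ref{sec:qual} explains the idea with simple estimates. Section~\ref{sec:model} presents the model and the resulting fermion distribution. In section~\ref{sec:power} we bound the transfer function and derive the allowed masses. In section~\ref{sec:disc} we examine the epochs before and after the conversion, and section~\ref{sec:concl} summarizes. The kinetic equation is solved in appendix~\ref{app:kin}, and the bounds on the transfer function are proved in appendix~\ref{app:gilbert}.

\section{Fermi motion versus structure formation}\label{sec:qual}

We set $\hbar=c=1$ and $a=1$ today. We use $h=0.674$, $\Omega_ch^2=0.120$ and $\Omega_mh^2=0.143$ \cite{Planck}, so that the DM and baryon fractions of the matter are $r_c=0.84$ and $r_b=0.16$. For a fermion with two spin states that makes up all of the DM, the Fermi velocity at the mean density is $(1+z)v_{\rm F}$, with
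\begin{equation}\label{eq:vF}
v_{\rm F}=\left(\frac{3\pi^2\rho_{c,0}}{m_f^4}\right)^{1/3}
=0.169~\frac{\rm km}{\rm s}\left(\frac{200~{\rm eV}}{m_f}\right)^{4/3}.
\end{equation}
This velocity does not depend on when the fermions were made. The distance they travel does.

\subsection{Early production}

At number density $n$, the rms momentum is $2.40\,n^{1/3}$ for a filled sea and $6.34\,n^{1/3}$ for a thermal relic. A sea of mass $m_f$ is therefore as warm as a thermal relic of mass $(6.34/2.40)^{3/4}m_f\simeq2.07\,m_f$. The limit $m_{\rm WDM}>5.7$ keV on thermal warm DM \cite{Irsic} then suggests $m_f\gtrsim2.7$ keV, in line with ref.~\cite{Carena}. For $m_f=200$ eV, halos lighter than a few $10^{11}\,{\rm M}_\odot$ would be suppressed.

\subsection{Late production}

Suppose instead that the fermions appear at a redshift $z_*$ during matter domination. The comoving distance covered afterwards at the Fermi velocity is at most $v_{\rm F}\tau_*$, where $\tau_*=\int_{t_*}^\infty dt/a^2=2\sqrt{1+z_*}/(H_0\sqrt{\Omega_m})$. Numerically,
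\begin{equation}\label{eq:dist}
v_{\rm F}\tau_*=8.95~{\rm kpc}\,\sqrt{1+z_*}\left(\frac{200~{\rm eV}}{m_f}\right)^{4/3}.
\end{equation}
For $1+z_*=50$ and $m_f=200$ eV this is only $63$ kpc.

To fill the sea, the fermions must be emitted with speeds no larger than $v_*=(1+z_*)v_{\rm F}\simeq8$ km/s. For a parent of fixed mass this requires a splitting of relative size $v_*^2\sim10^{-9}$. Moreover, fermions in a dwarf galaxy move faster than $v_*$, so the inverse decay would reopen there. Both problems disappear if the splitting grows with time and passes through zero. The emission momentum then starts from zero and rises, the sea is filled from the bottom up, and the threshold moves out of reach afterwards. This is the cosmological analogue of dissociating cold molecules by a sweep through a Feshbach resonance \cite{Mukaiyama,Williams}. Moving thresholds have been used for DM production in the early Universe in refs.~\cite{Baker,Croon}.

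\section{From cold bosons to a Fermi sea: quantitative analysis}\label{sec:model}

\subsection{The model}

The dark sector contains a Majorana fermion $\psi$, a real boson $\phi$ and a massless scalar $\chi$,
\begin{align}
\mathcal L={}&\tfrac12(\partial\chi)^2+\tfrac12(\partial\phi)^2-\tfrac12m_\phi^2(\chi)\phi^2\nonumber\\
&+\tfrac12\bar\psi\left[i\gamma^\mu\partial_\mu-m_f(\chi)\right]\psi-\tfrac i2\,y\,\phi\,\bar\psi\gamma_5\psi~.
\end{align}
The masses are $m_\phi\propto e^{\beta_\phi\chi/M_P}$ and $m_f\propto e^{\beta_f\chi/M_P}$, where $M_P$ is the reduced Planck mass and $0<\beta_\phi<\beta_f\ll1$. Couplings of this form are familiar from ref.~\cite{Damour}. Initially $m_\phi$ lies slightly below $2m_f$, the field $\chi$ is at rest, and DM consists of $\phi$ particles. We take them to have a small isotropic velocity spread $(1+z)w$, with $w\ll v_{\rm F}$. This is possible because bosons obey no exclusion principle.

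The homogeneous field satisfies
\begin{equation}\label{eq:chi}
\frac{d}{dt}\left(a^3\dot\chi\right)=-\frac{a^3}{M_P}\left(\beta_\phi\rho_\phi+\beta_f\rho_f\right).
\end{equation}
Hence $\dot\chi<0$, and $m_\phi/m_f$ increases at all times. Before the conversion, to leading order in the couplings, $\dot\chi=-\beta_\phi\rho_\phi t/M_P$. The field is thus nearly frozen in the radiation era, while in the matter era $\dot\chi=-2r_c\beta_\phi HM_P$ and
\begin{equation}
\gamma\equiv\frac{d\ln(m_\phi/m_f)}{d\ln a}=2r_c\beta_\phi(\beta_f-\beta_\phi)~.
\end{equation}
The detuning $\epsilon=m_\phi-2m_f$ crosses zero once, at a redshift $z_*$ fixed by the initial mass ratio, with slope $\dot\epsilon=2m_f\gamma H$.

For $\epsilon>0$ a boson at rest decays into fermions of momentum $p=\sqrt{m_f\epsilon}$, with vacuum rate $\Gamma=y^2p/8\pi$. This momentum reaches the Fermi momentum $p_{\rm F}=m_fv_*$ after
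\begin{equation}\label{eq:duration}
\Delta\ln a=v_*^2/2\gamma~.
\end{equation}
We will have $\Delta\ln a\sim10^{-6}$, so the expansion can be ignored during the conversion. The conversion is also simultaneous on sub-horizon scales. Indeed, the quasi-static perturbation of $\chi$ is $\delta\chi\simeq2\beta_\phi M_P\Phi$, with $\Phi$ the Newtonian potential of the DM. It shifts the crossing time only by $H\delta t\sim\Phi$.

\subsection{The distribution of the fermions}

Let $n_{\phi*}$ be the boson density at the crossing, and $x=n_\phi/n_{\phi*}$ the fraction that survives at a given moment. The efficiency of the process is measured by
\begin{equation}\label{eq:A}
A=\frac{\pi y^2n_{\phi*}}{2m_f\dot\epsilon}=\frac{\pi y^2\rho_c(z_*)}{8m_f^3\gamma H(z_*)}~.
\end{equation}
In appendix~\ref{app:kin} we solve the Boltzmann equation, with Pauli blocking and inverse decays, to leading order in $Aw/v_{\rm F}\ll1$. The reaction takes place in a thin layer around $p=\sqrt{m_f\epsilon}$. The layer moves outwards in momentum space and leaves behind it the occupation
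\begin{equation}\label{eq:f}
f=\frac{Ax}{1+Ax}~.
\end{equation}
Each boson yields two fermions, so $p_{\rm F}^3=6\pi^2n_{\phi*}$. In terms of $X=(p/p_{\rm F})^3$, number conservation reads $dx=-f\,dX$. Integrating from $x=1$ at $X=0$ we find
\begin{equation}\label{eq:X}
X=1-x-\frac{\ln x}{A}~,\qquad 0<x\leq1~.
\end{equation}
Eqs.~(\ref{eq:f}) and (\ref{eq:X}) give the final distribution in parametric form. Its peak value is $A/(1+A)$, and it tends to a filled Fermi sea as $A\to\infty$. The surviving fraction obeys $x\leq e^{A(1-X)}$, so the conversion is complete.

We will need three properties of this distribution. The first is a bound on its second moment. Since $f\,dX=-dx$, averages over particles are uniform averages over $x$. Using the concavity of $X^{2/3}$, the comoving velocity satisfies
\begin{equation}
\frac{\langle v^2\rangle}{v_{\rm F}^2}=\int_0^1X^{2/3}dx\leq\frac35+\frac{2}{3A}\int_0^1\frac{-\ln x}{(1-x)^{1/3}}\,dx~.
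\end{equation}
The last integral equals $\sum_{j\geq1}[j(j+2/3)]^{-1}<1.14$. Therefore
\begin{equation}\label{eq:m0}
\langle v^2\rangle\leq\tfrac35\lambda v_{\rm F}^2~,\qquad\lambda\equiv1+1.27/A~.
\end{equation}

The other two properties concern the dependence on the local density $n$. Both $A$ and $p_{\rm F}^3$ are proportional to $n$, so $Y\equiv AX\propto p^3$ is independent of it. With $N=Ax$ we have $Y=A-N+\ln(A/N)$ and $f=N/(1+N)$. At fixed $Y$, $\partial N/\partial A=(1+1/A)/(1+1/N)>0$. Next, $n\langle v^2\rangle\propto A\int_0^1Y^{2/3}dx$ with $Y=A(1-x)-\ln x$, and $A\,\partial_AY\leq Y$ at fixed $x$. We conclude that
\begin{equation}\label{eq:m1}
\frac{\partial f}{\partial n}\geq0~,\qquad
\frac{\partial(n\langle v^2\rangle)}{\partial n}\leq\frac53\langle v^2\rangle\leq\lambda v_{\rm F}^2~.
\end{equation}

Table~\ref{tab:bench} gives a benchmark. It has $A\simeq50$, a peak occupation of $0.98$, and a mean kinetic energy within $3\%$ of the minimum allowed by the exclusion principle.

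\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|}\hline
\multicolumn{2}{|c||}{Input}&\multicolumn{2}{c|}{Derived}\\ \hline\hline
$m_f$&$200$ eV&$\gamma$&$1.7\times10^{-4}$\\
$1+z_*$&$50$&$v_*$&$8.5$ km/s\\
$\beta_\phi$&$0.01$&$\Delta\ln a$&$2.4\times10^{-6}$\\
$\beta_f$&$0.02$&$A$&$50$\\
$y$&$2\times10^{-10}$&$\lambda$&$1.026$\\
$w/v_{\rm F}$&$3\times10^{-4}$&$k_*$, eq.~(\ref{eq:kstar})&$72~{\rm Mpc}^{-1}$\\ \hline
\end{tabular}
\caption{\textit{Benchmark parameters of the model.}}
\label{tab:bench}
\end{table}

\section{Linear power spectrum and the mass of the fermion}\label{sec:power}

\subsection{A lower bound on the transfer function}

Until $z_*$ the perturbations are those of cold DM. After $z_*$ the fermions are collisionless. We define $T(k,a)=\delta_m/\delta_m^{(0)}$, where $\delta_m$ is the total matter contrast and $\delta_m^{(0)}$ is its value without the conversion.

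We work in linear theory, on sub-horizon scales, under the following assumptions. \textit{i}) The Universe is matter dominated after $z_*$, with $\delta_m^{(0)}\propto a$. Radiation gives corrections of order $a_{\rm eq}/a_*$, or $1.5\%$ for the benchmark, and the force mediated by $\chi$ gives corrections of order $\beta_f^2$. \textit{ii}) Baryons are pressureless, as usual in the definition of $T$. \textit{iii}) At $z_*$ the baryon contrast and its rate of growth lie between zero and those of the DM. This holds for $k\gtrsim1~{\rm Mpc}^{-1}$, where the baryons are still falling into the DM potential wells.

Let $u=(a_*/a)^{1/2}$ and $\kappa=kv_{\rm F}\tau_*$. In appendix~\ref{app:gilbert} we prove that, for every $k$,
\begin{gather}
|1-T(k,a)|\leq\lambda\,h_+(u)\,\kappa^2~,\label{eq:lower}\\
h_+(u)=\frac{7-15u^2+10u^4-2u^5}{150}\leq\frac{7}{150}~.\nonumber
\end{gather}
This inequality is not a truncated expansion. Its coefficient cannot be improved in general, since for $r_b\to0$ and $A\to\infty$ it is the exact $k^2$ term of $T$. In particular, at all times,
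\begin{gather}
T(k)\geq1-(k/k_*)^2~,\label{eq:kstar}\\
k_*=\frac{517~{\rm Mpc}^{-1}}{\sqrt{\lambda(1+z_*)}}\left(\frac{m_f}{200~{\rm eV}}\right)^{4/3}.\nonumber
\end{gather}
The half-mode wavenumber, where $T$ first falls to $1/2$, thus obeys $k_{\rm hm}\geq k_*/\sqrt2$.

\subsection{Comparison with small-scale data}

The analysis of ref.~\cite{Irsic} gives $m_{\rm WDM}>5.7$ keV at $95\%$ C.L., using Lyman-$\alpha$ data at $z=4.2$--$5.0$ that reach $k\simeq20~{\rm Mpc}^{-1}$. It describes a thermal relic by
\begin{equation}
T_{\rm WDM}=\left[1+(\alpha k)^{2.24}\right]^{-5/1.12},
\end{equation}
with $\alpha=70~{\rm kpc}\,(m_{\rm WDM}/{\rm keV})^{-1.11}$. We impose three criteria.
\begin{enumerate}
\item[(a)] $T\geq0.974$ for $k\leq10~{\rm Mpc}^{-1}$, as for the $5.7$ keV relic.
\item[(b)] $k_{\rm hm}\geq44.5~{\rm Mpc}^{-1}$, as for the same relic.
\item[(c)] $T^2\geq0.7$ for $k<20\,h/{\rm Mpc}$ and $T^2\geq0.5$ for $k<50\,h/{\rm Mpc}$. These are the Lyman-$\alpha$ and satellite conditions from which ref.~\cite{Carena} obtained $m_f\gtrsim2$ keV.
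\end{enumerate}
By eq.~(\ref{eq:kstar}), they hold if $k_*$ exceeds $62.1$, $63.0$ and $62.3~{\rm Mpc}^{-1}$, respectively. For $A\geq50$ all three are therefore satisfied when
\begin{equation}\label{eq:main}
\boxed{\,m_f\geq200~{\rm eV}\left(\frac{1+z_*}{65}\right)^{3/8}.}
\end{equation}
This is our main result. At $1+z_*=50$ it allows $m_f\simeq180$ eV, which is comparable to the kinematic bounds of refs.~\cite{Alvey,SR}. Table~\ref{tab:T} shows that the benchmark retains more power than the $5.7$ keV relic from the onset of the suppression to beyond the half-mode scale of the latter. At $z=5$ the residual Fermi velocity is $1$ km/s, far below the thermal speed of the intergalactic gas.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
$k$ [Mpc$^{-1}$]&5&10&20&35&50\\ \hline\hline
Benchmark, $T\geq$&0.995&0.980&0.922&0.763&0.517\\ \hline
$5.7$ keV relic, $T=$&0.994&0.974&0.884&0.658&0.414\\ \hline
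\end{tabular}
\caption{\textit{The bound in eq.~(\ref{eq:kstar}) for $m_f=200$ eV and $1+z_*=50$, compared with the lightest thermal relic allowed by ref.~\cite{Irsic}.}}
\label{tab:T}
\end{table}

The half-mode mass $M_{\rm hm}=(4\pi/3)\rho_{m,0}(\pi/k_{\rm hm})^3$ satisfies
\begin{equation}\label{eq:Mhm}
M_{\rm hm}\leq3.9\times10^7\,{\rm M}_\odot\left(\frac{200~{\rm eV}}{m_f}\right)^4\left(\frac{1+z_*}{50}\right)^{3/2}.
\end{equation}
This is four orders of magnitude below its value for early production. It is comparable to the halo masses fitted in ref.~\cite{DU}, which are $(3$--$7)\times10^7\,{\rm M}_\odot$.

Strong lensing gives tighter limits once a prior on the subhalo abundance is adopted. With a prior from N-body simulations, ref.~\cite{Gilman} finds $M_{\rm hm}<10^{7.2}\,{\rm M}_\odot$ at odds of 10:1. Its $95\%$ limit, $m_{\rm WDM}>10.2$ keV, corresponds to $M_{\rm hm}<5\times10^6\,{\rm M}_\odot$. Eq.~(\ref{eq:Mhm}) does not guarantee these at $200$ eV. For $1+z_*=50$ it does so for $m_f\gtrsim250$ eV and $m_f\gtrsim335$ eV, respectively, and both values lie inside the window of ref.~\cite{RSU}.

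\subsection{On the optimality of the mechanism}

Could a different mechanism do much better? Consider any sudden, local conversion at $z_*$. By this we mean that cold DM of density $n({\bf x})$ and velocity ${\bf V}({\bf x})$ is replaced by free fermions of the same mass density, with occupation $f(|{\bf v}-{\bf V}|;n)$. We require only that $0\leq f\leq1$ and $\partial f/\partial n\geq0$. Under the assumptions \textit{i})--\textit{iii}), we prove in appendix~\ref{app:gilbert} that for $\kappa\leq5/2$
\begin{gather}
|T|\leq1-r_c\,h_-(u)\,\kappa^2\left(1-\frac{\kappa^2}{28}\right)\left(1-\frac{3\kappa^2}{100}\right),\label{eq:upper}\\
h_-(u)=\frac{3-10u^2+15u^4-8u^5}{100}~.\nonumber
\end{gather}
At late times $h_-\to0.03$, and the right-hand side is below $0.974$ for $\kappa^2=1.12$. Criterion (a), applied to the late-time transfer function, therefore requires $\kappa^2<1.12$ at $k=10~{\rm Mpc}^{-1}$. By eq.~(\ref{eq:dist}),
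\begin{equation}\label{eq:nec}
m_f>200~{\rm eV}\left(\frac{1+z_*}{140}\right)^{3/8}.
\end{equation}
The necessary mass in eq.~(\ref{eq:nec}) is $75\%$ of the sufficient mass in eq.~(\ref{eq:main}). The two bounds thus fix the minimum mass, as a function of the conversion redshift, to within a factor $4/3$. If criterion (a) is imposed at $z=4.2$ instead, the same argument shows that a $200$ eV fermion needs $1+z_*<160$.

\section{Discussion: before and after the conversion}\label{sec:disc}

The results above rest on the bosons being cold and nearly homogeneous at $z_*$, and on the fermions being free afterwards. In this section we check these conditions for the benchmark by order-of-magnitude estimates.

\subsection{The bosonic era}

The benchmark has $w=5\times10^{-5}$ km/s. This is $80$ times smaller than the rms velocity of a $5.7$ keV thermal relic, so boson free streaming matters only above a few $10^3~{\rm Mpc}^{-1}$. The origin of the bosons is otherwise irrelevant. One possibility is inflaton decay, which can produce light bosons with very large occupation numbers \cite{Moroi}.

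Before $z_*$ the decay is forbidden. The process $\phi\phi\to\psi\psi$ has $\sigma v\lesssim y^4/m_\phi^2$. Its rate relative to $H$ peaks at about $10^{-13}$, when the bosons become non-relativistic.

Extrapolating the standard power spectrum to the boson cutoff gives an rms density contrast $\sigma_*\simeq0.3$ at $z_*$, so essentially no halos have formed. Since $n\langle v^2\rangle\propto n^{5/3}$, these small-scale inhomogeneities raise the mean $\langle v^2\rangle$ by about $5\sigma_*^2/9$. We expect a change of $5$--$10\%$ in $1-T$, which is within the margin of the benchmark, $(72/63)^2\simeq1.3$. The correction grows as $z_*$ decreases, and we do not rely on eq.~(\ref{eq:main}) for $1+z_*\lesssim40$.

\subsection{The fermionic era}

Since $\beta_f>\beta_\phi$, eq.~(\ref{eq:chi}) implies $\epsilon\geq2m_f\gamma\ln(a/a_*)$ during matter domination. To recombine, two fermions must each have speed $\sqrt{\epsilon/m_f}$ in their center-of-mass frame. This exceeds $5000$ km/s one $e$-fold after the conversion and $10^4$ km/s today, so the inverse decay is closed even in clusters. By the same time the elastic cross section, $\sigma\simeq y^4/(64\pi\epsilon^2)$, gives $\sigma/m_f<10^{-17}~{\rm cm^2/g}$. The force mediated by $\chi$ is $2\beta_f^2=8\times10^{-4}$ times gravity, below the cosmological limit of about $5\times10^{-3}$ \cite{Archidiacono}.

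Halos therefore form out of free fermions. By Liouville's theorem their occupation cannot exceed $A/(1+A)$. The equation of state at this maximal occupation is that of a fully degenerate gas of mass $m_f[A/(1+A)]^{1/4}=0.995\,m_f$. The Lane-Emden profiles fitted in ref.~\cite{DU} are thus accessible, which is not the case for a mechanism that produces $f\ll1$. We have not shown that real halos relax all the way to these profiles.

\subsection{Tuning}

The initial value of $m_\phi/2m_f$ must lie below one by about $7\times10^{-4}$, and changing it by $\gamma$ moves the conversion by one $e$-fold. In addition, the potential of $\chi$ must be flat on the Hubble scale. As is usual for long-range dark forces, this is not radiatively stable at these DM masses \cite{Archidiacono}. We offer no symmetry explanation for either condition.

\section{Conclusions}\label{sec:concl}

Fermions light enough to give dwarf galaxies degenerate cores are too warm if they exist in the early Universe. We have shown that they need not be too warm if they appear shortly before the first halos. Our results are the following.

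\begin{itemize}
\item A cold boson swept through the two-fermion threshold converts completely and irreversibly into a nearly filled Fermi sea. The distribution is given by eqs.~(\ref{eq:f}) and (\ref{eq:X}).

\item The linear transfer function obeys $T\geq1-(k/k_*)^2$ at every wavenumber. For $m_f=200$ eV and $1+z_*=50$ the model meets the $5.7$ keV Lyman-$\alpha$ limit, as well as the criteria that gave $m_f\gtrsim2$ keV for early production.

\item The minimum mass scales as $(1+z_*)^{3/8}$, and no sudden local conversion lowers it by more than $25\%$.
\end{itemize}

Our comparison with data uses the linear power spectrum only. Pauli cores also affect the tidal survival of subhalos and the densities of the ultra-faint dwarfs, and these effects could raise the minimum mass. Assessing them, and the degree of degeneracy reached in real halos, requires simulations. Eqs.~(\ref{eq:f}) and (\ref{eq:X}) provide the initial conditions for such a study.

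\appendix

\section{Kinetics of the conversion}\label{app:kin}

Near threshold the boson couples to a spin-singlet pair with strength $g=y/(2\sqrt{m_f})$. We work in the local rest frame of the bosons, with physical momenta. Let $N_{\bf q}$ be the boson occupation and $f_{\bf p}$ the fermion occupation per spin state. The Boltzmann equation is
\begin{align}
\partial_tf_{\bf p}={}&2\pi g^2\int\frac{d^3q}{(2\pi)^3}\,\delta\!\left(\epsilon-\frac{|{\bf p}-{\bf q}/2|^2}{m_f}\right)\nonumber\\
&\times\left[N_{\bf q}(1-f_{\bf p}-f_{{\bf q}-{\bf p}})-f_{\bf p}f_{{\bf q}-{\bf p}}\right].\label{eq:boltz}
\end{align}
For $f=0$ it reproduces the vacuum rate $\Gamma=g^2m_fp/2\pi=y^2p/8\pi$.

Define $\xi_{\bf p}=p^2/m_f-\epsilon$. On the support of the delta function,
\begin{equation}\label{eq:shell}
\xi_{\bf p}=\frac{{\bf p}\cdot{\bf q}}{m_f}-\frac{q^2}{4m_f}~,\qquad
\xi_{\bf p}+\xi_{{\bf q}-{\bf p}}=\frac{q^2}{2m_f}~.
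\end{equation}
The bosons have $q\sim2m_fw_*$, with $w_*=(1+z_*)w$. Decays therefore populate a layer $|\xi|\lesssim\ell=2pw_*$, and the $q^2$ terms are smaller than $\ell$ by a factor of order $w/v_{\rm F}$. The kinetic description requires $\ell\gg g\sqrt{n_\phi}$ and $\ell\gg\sqrt{\dot\epsilon}$. For the benchmark at $p=p_{\rm F}$, these three scales are $1\times10^{-10}$, $4\times10^{-16}$ and $1\times10^{-16}$ eV.

The last term of eq.~(\ref{eq:boltz}) is negligible. It requires both fermion states to be occupied, so both have $\xi\lesssim\ell$. By eq.~(\ref{eq:shell}) both then lie inside the layer, and $q^2\lesssim m_f\ell$. Relative to the first term, this phase space gives a contribution of order $f^2(w/v_{\rm F})^2/x\lesssim A(w/v_{\rm F})^2$. Inverse decays into the occupied boson modes are kept, through the factor $1-f_{\bf p}-f_{{\bf q}-{\bf p}}$.

Dropping the small terms, and using $\xi$ in place of $p$, we obtain
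\begin{gather}
\partial_tf-\dot\epsilon\,\partial_\xi f=R(\xi)\left[1-f(\xi)-f(-\xi)\right],\label{eq:front}\\
R(\xi)=2\pi g^2\int\frac{d^3q}{(2\pi)^3}N_{\bf q}\,\delta\!\left(\xi-\frac{{\bf p}\cdot{\bf q}}{m_f}\right).\nonumber
\end{gather}
The function $R$ is even, and $\int R\,d\xi=2\pi g^2n_\phi=Ax\,\dot\epsilon$.

Consider the stationary solution with $f(+\infty)=0$, and call $f_{\rm out}=f(-\infty)$ the occupation left behind. The right-hand side of eq.~(\ref{eq:front}) is even in $\xi$, so $\partial_\xi f$ is even. It follows that $f(\xi)+f(-\xi)$ is constant, and equal to $f_{\rm out}$. Integrating eq.~(\ref{eq:front}) over $\xi$ then gives
\begin{equation}
f_{\rm out}=Ax\,(1-f_{\rm out})~,
\end{equation}
which is eq.~(\ref{eq:f}). The result does not depend on the shape of $N_{\bf q}$. That shape is also preserved, since every boson mode decays at the same net rate $\Gamma/(1+Ax)$.

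It remains to check that the layer follows this solution. A deviation $\Delta f$, on an interval $|\xi|\leq L$ that contains the layer, obeys
\begin{align}
\frac{d}{dt}\int\Delta f^2d\xi={}&-\int R\,[\Delta f(\xi)+\Delta f(-\xi)]^2d\xi\nonumber\\
&-\dot\epsilon\,\Delta f(-L)^2\leq0~,
\end{align}
so the solution is stable. For $Ax\lesssim1$, deviations are carried out of the layer in a time $\ell/\dot\epsilon$. For $Ax\gg1$, their even part relaxes quickly and their odd part diffuses with coefficient $\dot\epsilon^2/2R$. In both cases the relaxation time is of order $(1+Ax)\ell/\dot\epsilon$. The boson density changes over a time $(1+Ax)/\Gamma$. The ratio of the two is $\Gamma\ell/\dot\epsilon=3AX^{2/3}w/v_{\rm F}$. This is the expansion parameter, and it is about $0.05$ for the benchmark.

\section{Bounds on the transfer function}\label{app:gilbert}

\subsection{The integral equation}

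We use the integral form of the linearized Vlasov equation due to Gilbert \cite{Gilbert}; see ref.~\cite{Boyanovsky} for its iterative solution in the context of warm DM. With time $\tau=\int_{t_*}^tdt/a^2$ and comoving velocity ${\bf v}=d{\bf x}/d\tau$, a Fourier mode obeys
\begin{equation}\label{eq:vlasov}
\partial_\tau\delta f+i{\bf k}\cdot{\bf v}\,\delta f=ia^2\Phi\,{\bf k}\cdot\partial_{\bf v}f~,
\end{equation}
where $-k^2a^2\Phi=\frac32\Omega_mH_0^2a\,\delta_m$. The conversion conserves mass and momentum locally, so the initial condition is
\begin{equation}
\delta f_*=\delta_{c*}\,n\,\partial_nf-{\bf V}\cdot\partial_{\bf v}f~,
\end{equation}
with $-i{\bf k}\cdot{\bf V}=d\delta_c/d\tau$ at $z_*$.

Let $s=\tau/\tau_*=1-u\in[0,1)$, and denote $d/ds$ by a dot in this appendix. With $j_0(z)=\sin z/z$, we define
\begin{align}
K(s)&=\frac{\int d^3v\,f\,j_0(kv\tau_*s)}{\int d^3v\,f}~,\\
J(s)&=\frac{\int d^3v\,\partial_nf\,j_0(kv\tau_*s)}{\int d^3v\,\partial_nf}~.
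\end{align}
Both are averages of $j_0$ with non-negative weights, so $|K|\leq1$ and $|J|\leq1$. For any kernel $Q$ we write
\begin{equation}
(G_Q\,\delta)(s)=\int_0^s(s-s')\,Q(s-s')\,\frac{6\,\delta(s')}{(1-s')^2}\,ds'~.
\end{equation}
We solve eq.~(\ref{eq:vlasov}) along its characteristics and integrate over ${\bf v}$, by parts where $\partial_{\bf v}f$ appears. Using $\frac32\Omega_mH_0^2a\tau_*^2=6/(1-s)^2$, we find
\begin{equation}
\delta_c=\delta_{c*}J+\dot\delta_{c*}sK+G_K\delta_m~.
\end{equation}
The baryons obey the same equation with $J=K=1$. The total contrast thus satisfies
\begin{align}
\delta_m={}&r_c(\delta_{c*}J+\dot\delta_{c*}sK)+r_b(\delta_{b*}+\dot\delta_{b*}s)\nonumber\\
&+G_{r_b+r_cK}\,\delta_m~.\label{eq:gilbert}
\end{align}
For $J=K=1$ the solution is $\delta^{(0)}\equiv\delta_m^{(0)}=\delta_{m*}/u^2$. We normalize $\delta_{m*}>0$. Assumption \textit{iii}) then states that $0\leq\delta_{b*}\leq\delta_{c*}$ and $0\leq\dot\delta_{b*}\leq\dot\delta_{c*}$.

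We repeatedly use the following comparison principle. If $Q\geq0$ is bounded and $D\leq S+G_QD$, then $D\leq(1-G_Q)^{-1}S$; the same holds with both inequalities reversed. The reason is that the Neumann series of $G_Q$ converges on every interval $[0,s]$ with $s<1$, and each of its terms preserves order.

We also need the response of the cold system to the two sources
\begin{equation}
S_J=\frac{\delta_{m*}s^2}{6}~,\qquad
S_K=\frac{\dot\delta_{m*}s^3+G_{s^2}\,\delta^{(0)}}{10}~.
\end{equation}
Let $D_{J,K}=(1-G_1)^{-1}S_{J,K}$. Differentiating twice gives
\begin{align}
\ddot D_J-6D_J/u^2&=\tfrac13\delta_{m*}~,\\
\ddot D_K-6D_K/u^2&=\tfrac35\left(\delta^{(0)}-\delta_{m*}\right),
\end{align}
with vanishing values and derivatives at $u=1$. As can be checked by substitution, the solutions are
\begin{equation}\label{eq:DJK}
\frac{D_J}{\delta^{(0)}}=\frac{1-5u^4+4u^5}{60}~,\qquad\frac{D_K}{\delta^{(0)}}=h_-(u)~,
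\end{equation}
and their sum is $h_+(u)$. Since $dh_+/du=-u(1-u)(3+3u-u^2)/15$ and $dh_-/du=-u(1-u)^2(1+2u)/5$, we have $0\leq h_+\leq7/150$ and $0\leq h_-\leq3/100$.

\subsection{Proof of the lower bound}

By eq.~(\ref{eq:gilbert}), the deficit $D=\delta^{(0)}-\delta_m$ obeys $D=S+G_{r_b+r_cK}D$, with
\begin{equation}
S=r_c\left[\delta_{c*}(1-J)+\dot\delta_{c*}s(1-K)+G_{1-K}\,\delta^{(0)}\right].
\end{equation}
For all real $z$ we have $0\leq1-j_0(z)\leq z^2/6$. Eqs.~(\ref{eq:m0}) and (\ref{eq:m1}) then give
\begin{equation}
0\leq1-K\leq\frac{\lambda\kappa^2s^2}{10}~,\qquad0\leq1-J\leq\frac{\lambda\kappa^2s^2}{6}~.
\end{equation}
Moreover $r_c\delta_{c*}\leq\delta_{m*}$, $r_c\dot\delta_{c*}\leq\dot\delta_{m*}$ and $r_c\leq1$. Hence $0\leq S\leq\lambda\kappa^2(S_J+S_K)$. Since $|r_b+r_cK|\leq1$,
\begin{equation}
|D|\leq\lambda\kappa^2(S_J+S_K)+G_1|D|~.
\end{equation}
The comparison principle and eq.~(\ref{eq:DJK}) yield $|D|\leq\lambda\kappa^2h_+\delta^{(0)}$, which is eq.~(\ref{eq:lower}).

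\subsection{Proof of the upper bound}

Now let $f$ be any isotropic distribution with $0\leq f\leq1$ and $\partial_nf\geq0$, and let $\kappa\leq5/2$. Let $K_{\rm F}$ be the kernel of the filled sea $\theta=\Theta(v_{\rm F}-v)$ with the same density.

The function $j_0$ decreases on $[0,\pi]$, and $|j_0(z)|<0.22<j_0(5/2)$ for $z\geq\pi$. Since $\kappa s\leq5/2$, the difference $|j_0(\kappa sv/v_{\rm F})|-j_0(\kappa s)$ is non-negative for $v<v_{\rm F}$ and non-positive for $v>v_{\rm F}$. The difference $\theta-f$ has the same signs and zero integral. Integrating their product gives
\begin{equation}
|K(s)|\leq K_{\rm F}(s)~.
\end{equation}

Let $\delta^+$ solve eq.~(\ref{eq:gilbert}) with $J=1$ and $K=K_{\rm F}$. Taking absolute values in eq.~(\ref{eq:gilbert}) and applying the comparison principle, we get $|\delta_m|\leq\delta^+$. The argument of the previous subsection, with $J=1$ and $\lambda=1$, gives
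\begin{equation}\label{eq:dplus}
\delta^+\geq\left(1-\kappa^2h_-\right)\delta^{(0)}\geq\left(1-\frac{3\kappa^2}{100}\right)\delta^{(0)}>0~.
\end{equation}
The equation for $D^+=\delta^{(0)}-\delta^+$ can also be arranged as
\begin{equation}
D^+=r_c\left[\dot\delta_{c*}s(1-K_{\rm F})+G_{1-K_{\rm F}}\,\delta^+\right]+G_1D^+~.
\end{equation}
From $1-j_0(z)\geq z^2/6-z^4/120$ and $s<1$ we obtain
\begin{equation}
1-K_{\rm F}\geq\frac{\kappa^2s^2}{10}\left(1-\frac{\kappa^2}{28}\right).
\end{equation}
Using this, eq.~(\ref{eq:dplus}) and $\dot\delta_{c*}\geq\dot\delta_{m*}$, we find
\begin{equation}
D^+\geq r_c\,\kappa^2\left(1-\frac{\kappa^2}{28}\right)\left(1-\frac{3\kappa^2}{100}\right)S_K+G_1D^+~.
\end{equation}
The comparison principle and eq.~(\ref{eq:DJK}), together with $|\delta_m|\leq\delta^{(0)}-D^+$, give eq.~(\ref{eq:upper}).

\end{document}
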